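# Level sets of tropical dimer integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every level set of the tropical dimer (Goncharov–Kenyon) integrable system, for every Newton polygon. Over a smooth tropical curve the level set is the tropical Jacobian. Over a singular curve it is a tropical Jacobian modulo a product of symmetric groups. We construct the bijection in both directions, linearize the dynamics, and count the integer states. As applications we settle the conjectures of Inoue and Iwao on the generalized ultradiscrete Toda lattice, and we linearize the periodic box-ball system with several kinds of balls on level sets with positive vacancy numbers.

## 1. Introduction

An ultradiscrete integrable system is a piecewise-linear map that conserves a tropical plane curve. The basic problem is to describe the set of all states with a given curve. One expects a tropical Jacobian [MZ], on which time acts by translation.

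**Previous results.**

- Inoue and Takenawa [IT1, IT2] proved this for the periodic Toda lattice when its hyperelliptic curve is smooth. Kuniba, Takagi and Takenouchi [KTT] solved the periodic box-ball system with one kind of ball.
- Inoue and Iwao [II, §4.3] conjectured that the generalized Toda lattice $\mathcal T(M,N)$ is solved by tropical theta functions, and that its level set over a smooth curve consists of $M!$ Jacobians. They checked the theta solution for $\mathcal T(3,2)$. They hoped to explain the theory of Kuniba and Takagi [KT] for several kinds of balls, which rests on conjectures and does not identify a curve.
- Such systems are tropical limits of the dimer systems of [GK]; see [ILP]. Before tropicalization, these are solved by the spectral transform [KO] and Fock's inverse formula [Fo].
- George [Ge] recently tropicalized Fock's formula. His main theorem says that it recovers the valuation of any positive Puiseux weight satisfying a genericity condition. That theorem does not say which points of the Jacobian give points of the level set, or when two give the same point. Work with Galashin on the forward transform is announced in [Ge]; I have not seen it.

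**What is new.** Theorem 3 describes all level sets, smooth or singular, for all minimal graphs. It includes an explicit forward transform and an exact count of integer states. Its surjectivity part overlaps with [Ge].

Theorem 11 proves the Inoue–Iwao conjectures and extends them to singular curves. For some shapes of curve, their bilinear equation needs an extra constant, which we compute.

Theorem 12 identifies the curve behind the box-ball system with several kinds of balls and derives the Bethe ansatz counting formula. Level sets there are defined by the spectral curve. We do not prove that our invariants and angles equal the crystal-theoretic ones of [KT].

The proofs use no lift to algebraic curves. They rest on a duality between minimum-weight matchings on the torus and convex-cost integer flows on the tropical curve.

## 2. The main theorem

### 2.1 Dimers

Let $G$ be a bipartite graph on $\mathbb R^2/\mathbb Z^2$ whose faces are discs, and let $\tilde G$ be its lift to the plane. Orient each edge $e=wb$ from white to black, so that matchings and paths are 1-chains.

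Choose a lift of each vertex. The lift of $e$ starting at the chosen lift of $w$ ends at the chosen lift of $b$ translated by some $[e]\in\mathbb Z^2$. Extend $[\,\cdot\,]$ linearly. The *Newton polygon* $\Delta$ is the convex hull of the classes $[\mathsf M]$ of perfect matchings $\mathsf M$.

Let $f^+$ and $f^-$ denote the faces to the left and right of an edge $e$. Every cycle $\gamma$ of $G$ has a *height function* $h$ on the faces of $\tilde G$, unique up to a constant:
$$\gamma(e)=h(f^+)-h(f^-),\qquad h(f+x)-h(f)=\det([\gamma],x)\quad(x\in\mathbb Z^2).\tag{1}$$

A *zigzag* turns maximally right at white vertices and maximally left at black ones. Each edge $e$ is traversed forwards by one zigzag $\alpha^+(e)$ and backwards by one zigzag $\alpha^-(e)$.

We assume that $G$ is *minimal*: in $\tilde G$, no zigzag is closed or crosses itself, and no two cross twice in the same direction. We use the following known consequence ([Gu, §3] with [IU]; see also [Br, Ch. 4]).

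> **(Z)** The polygon $\Delta$ is two-dimensional, and the classes of the zigzags are its primitive counterclockwise boundary segments. For any listing $\alpha_1,\dots,\alpha_n$ of the zigzags in this cyclic order, there are perfect matchings $\mathsf M_i$, with classes the successive boundary lattice points, such that $\mathsf M_i-\mathsf M_{i-1}=\alpha_i$. Every perfect matching with class in $\partial\Delta$ arises in this way.

It follows that every edge lies in a perfect matching, and that $\alpha^+(e)$ and $\alpha^-(e)$ have different classes.

The phase space is $\mathcal X=H^1(G,\mathbb R)$, the space of edge weights $c$ modulo gauge transformations $c(wb)\mapsto c(wb)+g(b)-g(w)$. The Hamiltonians, defined up to a common constant, are
$$H_c(\mu)=\min\{c(\mathsf M):[\mathsf M]=\mu\}.$$
A matching attaining this minimum is *optimal*. Call a function on $\Delta\cap\mathbb Z^2$ *convex* if it agrees with its lower convex hull.

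**Lemma 1** (cf. [BB]). *The function $H_c$ is finite and convex on $\Delta\cap\mathbb Z^2$.*

*Proof.* Let $\omega$ be a convex combination of perfect matchings with class $\mu\in\mathbb Z^2$. Fix a perfect matching $\mathsf M_0$ and a height function $h$ of $\omega-\mathsf M_0$. Its periods are integers. For $0\le t<1$ put
$$\mathsf M^t(e)=\mathsf M_0(e)+\lfloor h(f^+)+t\rfloor-\lfloor h(f^-)+t\rfloor .$$
This is periodic, sums to 1 at each vertex, and equals $\lfloor\omega(e)\rfloor$ or $\lceil\omega(e)\rceil$. So it is a perfect matching, and its class is $\mu$ by (1). Its average over $t$ is $\omega$. Hence $H_c(\mu)\le c(\omega)$. ∎

### 2.2 Curves and level sets

Fix a convex $H$. The domains of linearity $\Delta_v$ of its lower hull subdivide $\Delta$. We call the vertices of this subdivision *corners*.

The tropical curve $C$ is the planar dual graph. It has vertices $v$, bounded edges, and legs, which we orient outwards. The vertex $v$ sits at the gradient $p_v$ of $H$ on $\Delta_v$.

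For an oriented edge or leg $\varepsilon$, let $\mu^+$ and $\mu^-$ be the corners on its left and right. Write $\mu^+-\mu^-=m_\varepsilon\eta_\varepsilon$ with $\eta_\varepsilon$ primitive and $m_\varepsilon\ge1$. We call $m_\varepsilon$ the *multiplicity*. The *length* $\ell_\varepsilon>0$ of a bounded edge $\varepsilon:v\to v'$ is given by
$$\langle p_v-p_{v'},x\rangle=\ell_\varepsilon\det(\eta_\varepsilon,x).\tag{2}$$

A *labelling* $\nu$ assigns to each zigzag $\alpha$ a leg $\varepsilon$ with $\eta_\varepsilon=[\alpha]$, so that each leg receives $m_\varepsilon$ zigzags. We also write $\alpha$ for the vertex of $C$ carrying that leg. The *level set* is
$$\mathcal X(C,\nu)=\{c\in\mathcal X:\ H_c-H\text{ is constant, and } c(\alpha)=\langle p_\alpha,[\alpha]\rangle\text{ for all zigzags }\alpha\}.$$

By (Z), the slopes of $H_c$ along a side of $\Delta$ are the numbers $c(\alpha)$ for that side, in increasing order. So the level sets partition $\mathcal X$. Moreover, at a boundary corner $\mu$ the optimal matching $\mathsf M^\nu_\mu$ is unique and depends only on $\nu$. For a leg, $\mathsf M^\nu_{\mu^+}-\mathsf M^\nu_{\mu^-}$ is the sum of its zigzags.

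### 2.3 Riggings and the Jacobian

The following definition is modelled on the extended rigged configurations of [KTT]. A *rigging* is a family of nondecreasing functions $s_\varepsilon:\mathbb Z+\frac12\to\mathbb R$, one for each oriented bounded edge, with
$$s_\varepsilon(k+m_\varepsilon)=s_\varepsilon(k)+\ell_\varepsilon,\qquad s_{\bar\varepsilon}(k)=-s_\varepsilon(-k).$$
Here $\bar\varepsilon$ is the reversed edge. Two riggings are *equivalent* if
$$s'_\varepsilon(k)=s_\varepsilon(k+z(\varepsilon))+g(v)-g(v')$$
for an integer cycle $z$ of $C$ and a real function $g$ on its vertices. Let $J(C)$ be the space of classes.

Let $\hat C$ be the metric graph obtained by deleting the legs and replacing each bounded edge by $m_\varepsilon$ parallel edges of length $\ell_\varepsilon$. The length pairing $(\pi,\pi')=\sum\ell\,\pi\pi'$ on chains of $\hat C$ defines the torus
$$\operatorname{Jac}(\hat C)=H^1(\hat C,\mathbb R)/H_1(\hat C,\mathbb Z).$$

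**Lemma 2.** *We have $J(C)\cong\operatorname{Jac}(\hat C)/\prod_\varepsilon S_{m_\varepsilon}$, where the symmetric groups permute parallel edges.*

*Proof.* Let a 1-cochain $a$ take the values $a_1,\dots,a_m$ on the copies of $\varepsilon$. Let $s_\varepsilon$ be the sequence of increments of
$$k\mapsto\min\Big\{\sum_j\big(\tfrac12\ell k_j^2+a_jk_j\big):\ k_j\in\mathbb Z,\ \sum_j k_j=k\Big\}.$$
It is unchanged if we permute the $a_j$ or add $\ell$ times an integer vector of sum zero. A strict fundamental domain for these operations is $a_1\le\dots\le a_m\le a_1+\ell$. On it, $s_\varepsilon(j-\frac12)=a_j+\frac\ell2$. So the orbits correspond bijectively to the admissible sequences $s_\varepsilon$.

The map $H_1(\hat C,\mathbb Z)\to H_1(C,\mathbb Z)$ is onto, and its kernel consists of these sum-zero vectors. The remaining cycles and the coboundaries act by the equivalence of riggings. ∎

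### 2.4 The inverse transform

Given a rigging $s$, define convex functions $E_\varepsilon:\mathbb Z\to\mathbb R$ by $E_\varepsilon(0)=0$ and $E_\varepsilon(k+\frac12)-E_\varepsilon(k-\frac12)=s_\varepsilon(k)$. For an integer chain $\phi$ on the bounded edges, put $E(\phi)=\sum E_\varepsilon(\phi(\varepsilon))$, with each edge counted once.

For an integer divisor $D$ of degree zero on the vertices of $C$, put
$$\tau(D)=\min\{E(\phi):\partial\phi=D\},\qquad\text{where }\partial(v\to v')=v'-v .$$

This is a tropical theta function. Take a basis $z_i$ of $H_1(\hat C,\mathbb Z)$ and put $B_{ij}=(z_i,z_j)$, $\int\pi=((\pi,z_i))_i$ and $\Theta(Z)=\min_{n\in\mathbb Z^g}(\frac12 nBn^T+n\cdot Z)$. If $s$ comes from $a$ as in Lemma 2, and $Z=(a(z_i))_i$, then expanding the square gives
$$\tau(\partial\pi)=\Theta\Big(Z+\int\pi\Big)+\tfrac12(\pi,\pi)+a(\pi)+\text{const}.\tag{3}$$

For $D=\partial\pi$, the rigging $s_\varepsilon(k+\pi(\varepsilon))$ is the *translate of $s$ by $D$*. Its tau function is $\tau(\,\cdot+D)$ up to a constant. On $\operatorname{Jac}(\hat C)$ this is the usual translation by $D$.

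Fix a face $f_0$ of $\tilde G$. Fock's discrete Abel map [Fo] assigns divisors on $C$ to the faces and vertices of $\tilde G$. It is defined by $d(f_0)=0$ and, for each edge $e=wb$,
$$d(b)=d(f^+)-\alpha^+=d(f^-)-\alpha^-,\qquad d(w)=d(f^+)+\alpha^-=d(f^-)+\alpha^+.\tag{4}$$
Explicitly, $d(f)=\sum_\alpha h_\alpha(f)\,\alpha$, where $h_\alpha$ is the height function of the zigzag $\alpha$ vanishing at $f_0$. In (4), the zigzag subtracted from or added to $d(f)$ is the one that turns around $f$ at the given vertex.

For a vertex $v$ of $C$ set
$$c_v(e)=\tau(d(b)+v)+\tau(d(w)-v)-\tau(d(f^+))-\tau(d(f^-)).\tag{5}$$
Let $\Psi(s)\in\mathcal X$ be the class of the weight $e\mapsto c_v(e)+\langle p_v,[e]\rangle$. This is a tropical form of Fock's formula (cf. [Ge]). It is well defined by Lemma 4.

**Theorem 3.** *Let $G$ be minimal, $H$ any convex function, and $\nu$ any labelling.*

**(a)** *The map $\Psi$ is a piecewise-linear homeomorphism*
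$$\operatorname{Jac}(\hat C)\Big/\prod_\varepsilon S_{m_\varepsilon}=J(C)\ \longrightarrow\ \mathcal X(C,\nu).$$
*Its inverse is given by (9) below. In particular, if $C$ is smooth, the level set is its Jacobian.*

**(b)** *If $H$ is integer-valued, classes of integer riggings correspond to integer points of $\mathcal X(C,\nu)$. Their number is*
$$\prod_{\varepsilon}\binom{\ell_\varepsilon+m_\varepsilon-1}{m_\varepsilon-1}\ \cdot\ \sum_{T}\prod_{\varepsilon\notin T}\frac{\ell_\varepsilon}{m_\varepsilon},$$
*where $\varepsilon$ runs over bounded edges and $T$ over spanning trees of $C$.*

**(c)** *Consider a cluster modular transformation: a sequence of urban renewals, contractions or expansions of two-valent vertices, and isotopies, which returns $G$ to itself. It fixes $C$, changes $\nu$ by a permutation of parallel zigzags, and acts on $J(C)$ by a translation.*

For a singular example, take the two-site Toda lattice at $Q_1=Q_2=0$, $W_1+W_2=\ell$, $W_i\ge0$. The curve has one bounded edge, of multiplicity 2 and length $\ell$. The level set is a segment, that is, a circle modulo a reflection. For integer $\ell$ it has $\ell+1$ integer points.

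## 3. The tau function

For a divisor $D=\sum D_v\,v$ write $p_D=\sum D_vp_v$. A *flow* is an integer chain on all edges and legs of $C$ that is conserved at every vertex. For $x\in\mathbb Z^2$, let $\xi_x$ be the flow $\xi_x(\varepsilon)=\det(\mu^+-\mu^-,x)$. We apply $E$ and $\partial$ to a flow by discarding its legs.

**Lemma 4.** *We have $d(\,\cdot+x)=d(\cdot)+\partial\xi_x$ and*
$$\tau(D+\partial\xi_x)=\tau(D)-\langle p_D,x\rangle+E(\xi_x).\tag{6}$$
*The weight $c_v$ is periodic. The class $\Psi(s)$ is independent of $v$ and depends only on the class of $s$.*

*Proof.* The first claim follows from (1). Next, $E_\varepsilon(k+m_\varepsilon r)=E_\varepsilon(k)+\ell_\varepsilon rk+E_\varepsilon(m_\varepsilon r)$. With (2) this gives
$$E(\phi+\xi_x)=E(\phi)-\langle p_{\partial\phi},x\rangle+E(\xi_x),$$
and (6) follows.

Since $d(b)+d(w)=d(f^+)+d(f^-)$, adding an affine function to $\tau$ does not change (5). This proves periodicity, and also invariance under equivalence of riggings.

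Finally, $c_v-c_{v'}=g(b)-g(w)$ on $\tilde G$, where $g(b)=\tau(d(b)+v)-\tau(d(b)+v')$ and $g(w)=\tau(d(w)-v')-\tau(d(w)-v)$. By (6), translation by $x$ changes $g$ by $-\langle p_v-p_{v'},x\rangle$. So $v$ and $v'$ give gauge-equivalent weights on $G$. ∎

Call $\rho$ a *piece* of a chain $\sigma$ if $\rho(\varepsilon)$ is an integer between $0$ and $\sigma(\varepsilon)$ for every $\varepsilon$. Every integer chain is a sum, without cancellation, of simple cycles and of simple paths from its sources to its sinks. If $\rho$ is a piece of $\phi'-\phi$, convexity gives the standard exchange inequality (cf. [Mu])
$$E(\phi+\rho)+E(\phi'-\rho)\le E(\phi)+E(\phi').\tag{7}$$
It has two consequences.

**(E1)** If the minimizers for $D$ and $D+v'-v$ are unique, their difference is a simple path from $v$ to $v'$. Indeed, by (7) no nonzero cycle is a piece of it.

**(E2)** We have $c_v(e)\ge0$. Indeed, the difference of minimizers for $d(w)-v$ and $d(b)+v$ has boundary $\alpha^++\alpha^--2v$. So it has a piece with boundary $\alpha^+-v$. Apply (7) and (4).

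We also need the tropical Fay identity. Versions were proved by degeneration in [IT1, II, Ge]. Here is a direct proof.

**Lemma 5.** *Let $\alpha,\beta,\gamma,\delta$ be the vertices carrying four legs in this cyclic order, and let $\deg D=-2$. Put $\tau_{\alpha\beta}=\tau(D+\alpha+\beta)$, and so on. Then*
$$\tau_{\alpha\gamma}+\tau_{\beta\delta}=\min(\tau_{\alpha\beta}+\tau_{\gamma\delta},\ \tau_{\alpha\delta}+\tau_{\beta\gamma}).$$

*Proof.* Extend paths along the four legs, so that their endpoints are distinct. The difference of minimizers for $\tau_{\beta\delta}$ and $\tau_{\alpha\gamma}$ has as a piece a path from $\gamma$ to $\beta$ or to $\delta$. Then (7) gives $\ge$.

The difference of minimizers for $\tau_{\gamma\delta}$ and $\tau_{\alpha\beta}$ has as a piece the sum of two paths from $\{\alpha,\beta\}$ to $\{\gamma,\delta\}$. If these run $\alpha\to\gamma$ and $\beta\to\delta$, they meet by planarity, and we switch their tails. So there is always a piece with boundary $\gamma-\beta$. By (7), $\tau_{\alpha\gamma}+\tau_{\beta\delta}\le\tau_{\alpha\beta}+\tau_{\gamma\delta}$. The other term is symmetric. ∎

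## 4. From riggings to weights

A *system* is a family of perfect matchings $\mathsf M_\mu$ indexed by the corners, with $[\mathsf M_\mu]=\mu$, and with $\mathsf M_\mu=\mathsf M_\mu^\nu$ on $\partial\Delta$. For each edge or leg put $\gamma_\varepsilon=\mathsf M_{\mu^+}-\mathsf M_{\mu^-}$.

The *flows of the system* are flows $\phi_f$, indexed by the faces of $\tilde G$, such that:

- $f\mapsto\phi_f(\varepsilon)$ is a height function of $\gamma_\varepsilon$ for each $\varepsilon$;
- $\phi_{f_0}$ vanishes on the legs.

They exist because the $\gamma_\varepsilon$ leaving any vertex sum to zero. They are unique up to adding one common integer cycle, and they satisfy $\partial\phi_f=d(f)$.

Lift a weight $c$ periodically to $\tilde G$. A *potential at $v$* is a function $y$ on the vertices of $\tilde G$ such that
$$y(u+x)=y(u)+\langle p_v,x\rangle,\qquad y(b)-y(w)\le c(wb),$$
with equality on some perfect matching of $G$. Edges with equality are *tight*.

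Summing the inequalities shows that the tight perfect matchings are exactly the minimizers of $c(\mathsf M)-\langle p_v,[\mathsf M]\rangle$. If $c\in\mathcal X(C,\nu)$, these are the optimal matchings with class in $\Delta_v$.

**Proposition 6.** *The weight $c=\Psi(s)$ lies in $\mathcal X(C,\nu)$. It has a system of optimal matchings, with flows $\phi_f$, and potentials $y_v$, such that*
$$y_v(b)-y_{v'}(b)=s_\varepsilon\Big(\tfrac12\big(\phi_{f^+}(\varepsilon)+\phi_{f^-}(\varepsilon)\big)\Big)\tag{8}$$
*whenever $\varepsilon:v\to v'$ is bounded and $e=wb$ has $\gamma_\varepsilon(e)\ne0$.*

*Proof.* Represent $c$ using a fixed vertex $v_0$. Let $x_b\in\mathbb Z^2$ be the position of $b$ relative to its chosen lift. Put
$$y_v(b)=\langle p_{v_0},x_b\rangle+\tau(d(b)+v_0)-\tau(d(b)+v),\qquad y_v(w)=\max_{e=wb}\big(y_v(b)-c(e)\big).$$
By (6), $y_v$ has the required periods. The quantity $c(e)-y_v(b)-c_v(e)$ depends only on $w$. So the tight edges at $w$ are those that minimize $c_v$ among the edges at $w$.

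In Steps 1–3, assume that every $\tau(D)$ has a unique minimizer.

*Step 1: the matchings.* Let $\phi_f$ be the minimizer for $d(f)$. Extend it to a flow by giving each leg the value $\sum h_\alpha(f)$, summed over the zigzags of that leg. The proof of Lemma 4 gives $\phi_{f+x}=\phi_f+\xi_x$. So $\pi_e=\phi_{f^+}-\phi_{f^-}$ depends only on the image of $e$ in $G$.

By (E1), $\pi_e$ is a simple path that enters by the leg of $\alpha^-(e)$ and leaves by the leg of $\alpha^+(e)$. Let $S_e$ be the set of corners on its left. Then
$$\pi_e(\varepsilon)=1_{S_e}(\mu^+)-1_{S_e}(\mu^-).$$
On boundary corners, $1_{S_e}(\mu)=\mathsf M^\nu_\mu(e)$, because both sides are nonconstant, take values in $\{0,1\}$, and have the same increments.

Around any vertex of $G$ the $\pi_e$ sum to zero. So $\sum 1_{S_e}$ is constant, and it equals 1 on the boundary. Hence the sets $S_e$ at a vertex partition the corners, and $\mathsf M_\mu=\{e:\mu\in S_e\}$ is a perfect matching.

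We have $\gamma_\varepsilon(e)=\pi_e(\varepsilon)$. Comparing periods in (1) gives $[\gamma_\varepsilon]=\mu^+-\mu^-$, so $[\mathsf M_\mu]=\mu$. Thus $(\mathsf M_\mu)$ is a system with flows $\phi_f$.

*Step 2: vertices on $\pi_e$.* Let $v$ lie on $\pi_e$, and let $\rho$ be the part of $\pi_e$ from $\alpha^-$ to $v$. The chains $\phi_{f^-}+\rho$ and $\phi_{f^+}-\rho$ have boundaries $d(b)+v$ and $d(w)-v$. Their total energy is $E(\phi_{f^-})+E(\phi_{f^+})$. By (E2), both are minimizers and $c_v(e)=0$. Applying this to the two ends of an edge $\varepsilon$ of $\pi_e$ gives (8).

*Step 3: optimality.* Let $\mu$ be a corner of $\Delta_v$. Let $e_0=wb_0\in\mathsf M_\mu$, and let $e=wb$ be another edge at $w$. We claim that $c_v(e)\ge c_v(e_0)$.

Call a vertex of $C$ *inner* if all corners of its cell lie in $S_{e_0}$. If $v$ is not inner, it lies on $\pi_{e_0}$, and the claim follows from Step 2 and (E2).

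Suppose $v$ is inner. By (E1), the minimizer for $d(b)+v$ is $\phi_{f^-(e)}+\sigma$, where $\sigma$ is a simple path from $\alpha^-(e)$ to $v$. Its starting vertex has a corner in $S_e$, so it is not inner. Let $v'$ be the last vertex of $\sigma$ that is not inner, and let $\rho$ be the part of $\sigma$ from $v'$ to $v$.

Each edge of $\rho$ has an inner endpoint, so both of its corners lie in $S_{e_0}$. Therefore $v'$ lies on $\pi_{e_0}$. Also, no path $\pi_{e'}$ with $e'$ at $w$ uses an edge of $\rho$. Hence the flows $\phi_f$ of all faces at $w$ agree on $\rho$. By Step 2, the minimizer for $d(b_0)+v'$ agrees with them on $\rho$ as well.

Let $\kappa$ be the change in energy when $\rho$ is added to any of these chains. Then
$$\tau(d(b)+v)\ge\tau(d(b)+v')+\kappa,\qquad\tau(d(b_0)+v)\le\tau(d(b_0)+v')+\kappa .$$
So $c_v(e)-c_v(e_0)\ge c_{v'}(e)-c_{v'}(e_0)=c_{v'}(e)\ge0$, as claimed.

Thus $y_v$ is a potential, and it is tight on $\mathsf M_\mu$ for every corner $\mu$ of $\Delta_v$. So $H_c-\langle p_v,\cdot\rangle$ attains its minimum at all these corners. By Lemma 1 it is constant on $\Delta_v$. Hence $H_c-H$ is constant.

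By (4), $c_\alpha$ vanishes on every edge of the zigzag $\alpha$. So $c(\alpha)=\langle p_\alpha,[\alpha]\rangle$, and $c\in\mathcal X(C,\nu)$.

*Step 4: general $s$.* Adding generic constants to the $s_\varepsilon$ makes all minimizers unique, since ties occur on countably many hyperplanes. Let these constants tend to zero. There are finitely many systems, and $\phi_{f_0}$ stays bounded. So along a subsequence the system and all its flows are constant. Since $c$ and $y_v$ depend continuously on $s$, all the assertions pass to the limit. ∎

## 5. From weights to riggings

Fix a weight $c$ with class in $\mathcal X(C,\nu)$. For a perfect matching $\mathsf M$, the *residual digraph* $G_{\mathsf M}$ has an arc $w\to b$ of length $c(e)$ for every edge $e=wb$, and an arc $b\to w$ of length $-c(e)$ for every $e\in\mathsf M$.

For any other perfect matching $\mathsf M'$, the difference $\mathsf M'-\mathsf M$ is a union of disjoint directed cycles. Since $G$ is connected and every edge lies in a perfect matching, $G_{\mathsf M}$ is strongly connected.

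Let $\mathsf M$ be optimal with class in $\Delta_v$. The potentials at $v$ are exactly the functions with periods $p_v$ that increase along each arc by at most its length. For the weight $c(e)-\langle p_v,[e]\rangle$, the residual digraph has no negative cycle. Shortest-path distances from a fixed vertex therefore give a potential.

### The direct transform

Choose a system of optimal matchings, its flows $\phi_f$, and potentials $y_v$. Let $\varepsilon:v\to v'$ be a bounded edge.

The cycle $\gamma_\varepsilon$ is a union of disjoint simple cycles, all tight for both $y_v$ and $y_{v'}$. Adding one of them to $\mathsf M_{\mu^-}$ gives a matching with class in the segment $\Delta_v\cap\Delta_{v'}$. So each has class $0$ or $\eta_\varepsilon$, and exactly $m_\varepsilon$ have class $\eta_\varepsilon$.

The lifts of the latter are disjoint infinite lines, which we call *walls*. Number them $\Gamma_k$, $k\in\mathbb Z+\frac12$, so that $\phi_f(\varepsilon)$ equals $k+\frac12$ just left of $\Gamma_k$ and $k-\frac12$ just right of it. The function $\zeta_\varepsilon=y_v-y_{v'}$ is constant on each wall. Define
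$$s_\varepsilon(k)=\zeta_\varepsilon(\Gamma_k).\tag{9}$$

We use two observations.

**(P1)** Along a directed path in the lift of $G_{\mathsf M_{\mu^-}}$ that is tight for $y_v$, the function $\zeta_\varepsilon$ is nondecreasing. Indeed, $y_v$ increases by the length of each arc, and $y_{v'}$ by at most that length.

**(P2)** Let $U_v\subset G$ be the union of the noncontractible cycles of all $\gamma_\varepsilon$ at $v$, legs included. Then $U_v$ is connected. Indeed, $\Delta_v$ has nonparallel sides, and cycles with nonparallel classes meet. All potentials at $v$ are tight on $U_v$, so any two differ by a constant there.

**Proposition 7.** *Formula (9) defines a rigging. Its class $\mathcal S(c)\in J(C)$ is independent of all choices, and $\mathcal S\circ\Psi=\mathrm{id}$.*

*Proof.* Translate by a vector $x$ with $\det(\eta_\varepsilon,x)=1$. This sends $\Gamma_k$ to $\Gamma_{k+m_\varepsilon}$, and by (2) it adds $\ell_\varepsilon$ to $\zeta_\varepsilon$. Reversing $\varepsilon$ changes the signs of $k$ and of $\zeta_\varepsilon$.

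For monotonicity, take a corner $\mu$ of $\Delta_v$ other than $\mu^\pm$. Then $\det(\eta_\varepsilon,\mu-\mu^-)>0$. So $\mathsf M_\mu-\mathsf M_{\mu^-}$ contains a $y_v$-tight directed cycle whose lift crosses all the walls from right to left. By (P1), $s_\varepsilon(k)\le s_\varepsilon(k+1)$.

Changing the flows shifts $k$ by an integer cycle. By (P2), changing the potentials adds a coboundary. Gauge transformations of $c$ do not affect $\zeta_\varepsilon$.

It remains to replace $\mathsf M_\mu$ by another optimal matching $\mathsf M'_\mu$, at one interior corner $\mu$. Keep the potentials. For suitable $p$, the corner $\mu$ is the only minimizer of $H-\langle p,\cdot\rangle$. Adding one cycle of $\mathsf M'_\mu-\mathsf M_\mu$ to $\mathsf M_\mu$ gives another minimizing matching for $p$. So each such cycle is contractible. We may therefore choose the new flows so that $\phi'_f=\phi_f$ for all faces $f$ outside the lifts of these cycles.

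Let $\varepsilon$ be adjacent to $\mu$, and suppose that $s_\varepsilon(k)\ne s'_\varepsilon(k)$. Work on the cylinder $\mathbb R^2/\mathbb Z\eta_\varepsilon$. Let $K$ be the union of the lifts of $\mathsf M_{\mu^+}$, $\mathsf M_{\mu^-}$ and $\mathsf M'_\mu$. The function $\zeta_\varepsilon$ is constant on components of $K$ and tends to $\pm\infty$ at the two ends. So the components are finite, and the circles $\Gamma_k$ and $\Gamma'_k$ lie in different components.

Some boundary curve of a thin neighbourhood of the first component separates these two circles. This curve is noncontractible and avoids $K$. A face $f$ that it meets lies outside every contractible cycle of $K$, so $\phi_f=\phi'_f$. But $f$ lies to the left of one of $\Gamma_k,\Gamma'_k$ and to the right of the other. So $\phi_f(\varepsilon)$ and $\phi'_f(\varepsilon)$ lie on opposite sides of $k$, a contradiction.

Finally, (8) says that $\mathcal S(\Psi(s))$ is the class of $s$. ∎

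**Proposition 8.** $\Psi\circ\mathcal S=\mathrm{id}$.

*Proof.* By Proposition 7 we may make convenient choices.

*Matchings.* Fix a generic weight $c'$, and let $\mathsf M_\mu$ minimize $c'$ among the optimal matchings of class $\mu$. Then no $\gamma_\varepsilon$ contains a contractible cycle $\sigma$. Otherwise $\mathsf M_{\mu^-}+\sigma$ and $\mathsf M_{\mu^+}-\sigma$ would be optimal, which forces both $c'(\sigma)>0$ and $c'(\sigma)<0$. So the faces with $\phi_f(\varepsilon)=j$ are exactly those in the strip between $\Gamma_{j-1/2}$ and $\Gamma_{j+1/2}$.

*Potentials.* Choose a vertex $u_v\in U_v$. Let $y_v$ be the largest potential at $v$ that vanishes at the chosen lift of $u_v$. For every optimal $\mathsf M$ with class in $\Delta_v$, it is the shortest-path potential of $G_{\mathsf M}$. So every vertex of $G$ can be reached from $u_v$ by a tight directed path in $G_{\mathsf M}$.

Each edge of $U_v$ lies in a tight perfect matching. So it lies either in $\mathsf M$ or on a tight directed cycle. By (P2), the tight path may therefore start at any vertex of $U_v$.

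*The key inequality.* Let $u$ be a vertex of a face $f$ of $\tilde G$. Let $\varepsilon:v\to v'$ be bounded, and put $j=\phi_f(\varepsilon)$. Taking $\mathsf M=\mathsf M_{\mu^-}$ above, we get a $y_v$-tight directed path from some wall to $u$. The last wall it visits is $\Gamma_{j\pm1/2}$. By (P1) and monotonicity, $\zeta_\varepsilon(u)\ge s_\varepsilon(j-\frac12)$. Applying the same argument to $\bar\varepsilon$, we obtain
$$s_\varepsilon(j-\tfrac12)\le y_v(u)-y_{v'}(u)\le s_\varepsilon(j+\tfrac12).$$

So $j$ minimizes $k\mapsto E_\varepsilon(k)-k\zeta_\varepsilon(u)$. Write $y_D=\sum D_vy_v$ and sum over $\varepsilon$. We find that $\phi_f$ minimizes $E(\phi)+y_{\partial\phi}(u)$ over *all* integer chains $\phi$. The minimum value $g(u)$ does not depend on $f$. Hence
$$\tau(d(f))=g(u)-y_{d(f)}(u)\qquad\text{for every face $f$ at $u$}.$$

*Conclusion.* For an edge $e=wb$, apply this to $(f^+,b)$ and $(f^-,w)$, and use (4):
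$$\tau(d(f^+))+\tau(d(f^-))=\big[g(b)-y_{d(b)}(b)\big]+\big[g(w)-y_{d(w)}(w)\big]-\big[y_{\alpha^+}(b)-y_{\alpha^+}(w)\big].$$
The last bracket equals $c(e)$, because the zigzag $\alpha^+$ is tight for $y_{\alpha^+}$. By (5), $c-\Psi(s)$ is therefore a function of $b$ plus a function of $w$ on $\tilde G$.

So $c-\Psi(s)$ vanishes on face boundaries, and it comes from a cohomology class of the torus. It also vanishes on zigzags, by Proposition 6. Their classes span $\mathbb R^2$, so it is zero. ∎

## 6. Proof of Theorem 3

**(a)** By Propositions 6–8, $\Psi$ is a bijection. It is continuous and piecewise linear, and $J(C)$ is compact. So it is a homeomorphism.

**(b)** The lattice points of each $\Delta_v$ affinely generate $\mathbb Z^2$. So all $p_v$ and $\ell_\varepsilon$ are integral. An integer rigging gives integer weights by (5). Integer weights have integer shortest-path potentials, so they give an integer rigging by (9).

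We must count the orbits of $A=\{\text{integer coboundaries}\}\times H_1(C,\mathbb Z)$ on integer riggings. Orient the bounded edges, and let $\mathcal E$ be their set. Let $\beta(s)\in\mathbb R^{\mathcal E}$ have as its $\varepsilon$-component the mean of the periodic function $s_\varepsilon(k)-k\ell_\varepsilon/m_\varepsilon$.

The group $A$ acts freely, translating $\beta$ by a lattice. The covolume of this lattice is the Gram determinant of $H_1(C,\mathbb Z)$ for the edge lengths $\ell_\varepsilon/m_\varepsilon$. By the matrix-tree theorem, this is $\sum_T\prod_{\varepsilon\notin T}\ell_\varepsilon/m_\varepsilon$.

The group $\mathbb Z^{\mathcal E}$ also acts freely, by adding constants, and it translates $\beta$ by a lattice of covolume 1. Its orbits are determined by the $m_\varepsilon$ consecutive increments of each $s_\varepsilon$, which are nonnegative integers with sum $\ell_\varepsilon$. So it has $\prod\binom{\ell_\varepsilon+m_\varepsilon-1}{m_\varepsilon-1}$ orbits.

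Counting the riggings with $\beta$ in a large ball by means of each action gives the formula.

**(c)** We follow Fock's argument [Fo]. Urban renewal replaces a square face with weights $c_1,\dots,c_4$ by a smaller square with weights
$$c_i'=c_{i+2}-\min(c_1+c_3,\,c_2+c_4),$$
joined to the old vertices by four edges of weight 0. It preserves minimality and the weights of zigzags [GK]. A point of $\mathcal X$ is determined by its face and zigzag weights. So it suffices to compare weights up to gauge on $\tilde G$, where $\Psi(s)$ is $-\tau(d(f^+))-\tau(d(f^-))$.

Let $\alpha,\beta,\gamma,\delta$ be the zigzags at the successive vertices of the square, starting at a black one. Their legs are in cyclic order. Indeed, any three of them meet at a new trivalent vertex, and the zigzags at a vertex are ordered by slope [IU].

By (4), the square has label $D+\alpha+\gamma$ for some $D$, and the new square has label $D+\beta+\delta$. The four neighbours carry the other four labels of Lemma 5. Write $\tau_0$, $\tau_0'$ and $\tau_1,\dots,\tau_4$ for the corresponding values. With $c_i=-\tau_0-\tau_i$, Lemma 5 gives
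$$c_i'=\tau_{i-1}+\tau_i+\tau_{i+1}-\tau_0' .$$
Subtract $\tau_i+\tau_{i+1}$ at the new vertex between sides $i$ and $i+1$. This gives $-\tau_0'-\tau_i$ on the new square and $-\tau_i-\tau_{i+1}$ on the joining edges. These are the weights $\Psi(s)$ for the new graph.

Moves at two-valent vertices also preserve the formula, since the two edges there have equal weights. When the graph returns to $G$, the transported labels satisfy (4) for the transported labelling. So they differ from the normalized Abel map by a constant divisor, and $s$ is translated by that divisor. ∎

## 7. The Toda lattice and the box-ball system

### 7.1 Honeycombs and carriers

Take vertices $w_n^j,b_n^j$, for $(n,j)\in\mathbb Z^2$, and three types of edge:
$$\text{I}:\ w_n^jb_n^j,\qquad\text{II}:\ w_n^jb_{n+1}^j,\qquad\text{III}:\ w_n^jb_n^{j+1}.$$
Let $G$ be the quotient by $(N,0)$ and $(-\kappa,M+1)$, where $\kappa\in\{0,1\}$. It is minimal. Its zigzags are the $M+1$ *rows* (types I, II), the *columns* (I, III) and the *diagonals* (II, III). The polygon $\Delta$ is a triangle, whose vertices are the three matchings that use a single type.

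Put weights $x_n^j$ on type I edges and 0 on the others. In both applications, all columns belong to one leg, at a vertex $P$. All diagonals belong to one leg, at a vertex $Q$. Let $A_j$ be the vertex of row $j$.

Along the side of $\Delta$ from the all-II to the all-I matching, rows are flipped in increasing order of their sums. So the cyclic order of the legs is $Q$, then the rows by increasing sum, then $P$.

Write $\mathbf p=P-Q$ and $\mathbf a_j=A_j-Q$. For a suitable $f_0$, (4) gives $d(b_n^j)=D_n^j-Q$, where $D_n^j=n\mathbf p+\sum_{0\le i<j}\mathbf a_i$.

Take $v=Q$ in (5). Then $c_Q$ vanishes on types II and III. Also $p_Q$ vanishes on the diagonals, so $\langle p_Q,[e]\rangle$ is gauge equivalent to a constant $\delta$ on the type I edges. Put
$$[\mathbf u,\mathbf v](D)=\delta+\tau(D)+\tau(D+\mathbf u+\mathbf v)-\tau(D+\mathbf u)-\tau(D+\mathbf v).$$
Then $\Psi(s)$ is represented by
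$$x_n^j=[\mathbf p,\mathbf a_j](D_n^j).\tag{10}$$
By (6), brackets are unchanged when $D$ is shifted by a *period* $\partial\xi_x$, such as $N\mathbf p$.

**Definition 9.** Let $W,U$ be $N$-periodic sequences with $\sum U<\sum W$. The recursion $K_{n+1}=K_n+U_n-\min(W_n,K_n)$ has a unique periodic solution. Iterating the recursion shows that it is
$$K_n=U_{n-1}+\max_{0\le k<N}\sum_{i=1}^k(U_{n-1-i}-W_{n-i}).$$
The *carrier map* is $\mathcal R(W,U)=(U',W')$, where $U'=\min(W,K)$ and $W'=W+U-U'$.

**Lemma 10.** *Let $A$ and $R$ be the vertices of two rows, where the row of $A$ has the smaller sum. Put $\mathbf a=A-Q$, $\mathbf r=R-Q$ and $B_n=B+n\mathbf p$, for any divisor $B$ of degree zero. Then $\mathcal R$ sends*
$$W_n=[\mathbf p,\mathbf r](B_n),\quad U_n=[\mathbf p,\mathbf a](B_n+\mathbf r)\qquad\text{to}\qquad U_n'=[\mathbf p,\mathbf a](B_n),\quad W_n'=[\mathbf p,\mathbf r](B_n+\mathbf a).$$

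*Proof.* By (6), the sums over a period do not depend on $B$, so $\sum U<\sum W$. Put $K_n=[\mathbf r,\mathbf a](B_n)$, which is periodic. The relations $W+U=W'+U'$ and $K_{n+1}-K_n=U_n-U_n'$ follow by expanding the brackets. The relation $U'_n=\min(W_n,K_n)$ is Lemma 5 for the cyclically ordered $Q,A,R,P$, with $D=B_n-2Q$. ∎

### 7.2 The conjectures of Inoue and Iwao

Let $\gcd(M,N)=1$, and use the integer time $j=Mt$. A state of $\mathcal T(M,N)$ is $(Q^0_n,\dots,Q_n^{M-1},W^0_n)_{n\in\mathbb Z/N}$, where the sums $\sum_nQ_n^j$ are distinct and less than $\sum_nW_n^0$. The evolution in [II, §3.2] is
$$(Q^{j+M},W^{j+1})=\mathcal R\big(W^j,(Q^j_{n+1})_n\big).$$
The conserved polynomial $\Phi$ is the tropicalization of $y\det(L(y)-x)$, where $L$ is the Lax matrix of [II]. It lies in the space $\mathcal F$ of tropical polynomials with Newton triangle $(0,0),(N,1),(0,M+1)$ and coefficient 0 at the last two vertices.

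**Theorem 11.** *Let $\xi\in\mathcal F$ have curve $C$.*

**(a)** *The set $\Phi^{-1}(\xi)$ is nonempty exactly when the coefficients of $\xi$ are convex and $C$ has $M+1$ distinct horizontal legs. It is then a disjoint union of $M!$ copies of $J(C)$. For smooth $C$ these are Jacobians.*

**(b)** *Let $R$ be the vertex of the horizontal leg with the largest row sum. The copies are indexed by the orderings $A_0,\dots,A_{M-1}$ of the other horizontal legs.*

*Choose integer chains $L:P\to Q$, $\lambda:R\to P$ and $\lambda_j:Q\to A_j$ on $\hat C$ with $\int\lambda=\sum_j\int\lambda_j$, and extend $\lambda_j$ periodically in $j$. Put*
$$T_n^j=\Theta\Big(Z-n\int L+\sum_{0\le i<j}\int\lambda_i\Big),\qquad\delta_j=\delta-(L,\lambda_j),\qquad\theta_j=(L,L+\lambda+\lambda_j).$$
*As $Z$ and the ordering vary, the solutions with conserved polynomial $\xi$ are exactly*
$$Q_n^j=T_{n-1}^j+T_n^{j+1}-T_{n-1}^{j+1}-T_n^j+\delta_j,$$
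$$W_n^j=T_{n-1}^{j+M}+T_{n+1}^j-T_n^j-T_n^{j+M}+\delta_j+\theta_j .$$
*Moreover,*
$$T_n^j+T_n^{j+M+1}=\min\big[T_n^{j+M}+T_n^{j+1}-(\lambda,\lambda_j),\ \ T_{n-1}^{j+M+1}+T_{n+1}^j+\theta_j\big].\tag{11}$$

*Proof.* Take $\kappa=1$. Put $x_n^j=Q_{n+1}^j$ for $0\le j<M$ and $x_n^M=W^0_{n+1}$.

Since $\gcd(M,N)=1$, there is one diagonal, and it passes through every vertex. There is also only one column. So the variables $(Q,W)$ are linear coordinates on the hyperplane of $\mathcal X$ where the diagonal has weight 0.

The eigenvalue problem for the Lax matrix is the linear system
$$\psi_n^{j+1}=I^j_{n+1}\psi^j_n+\psi^j_{n+1}\quad(0\le j<M),\qquad x\psi^0_{n+1}=V_{n+1}\psi_n^M+\psi_{n+1}^M,\qquad\psi_{n+N}=y\psi_n,$$
where $I$ and $V$ tropicalize to $Q$ and $W$. Its determinant is $\pm y\det(L(y)-x)$. The terms of this determinant are the perfect matchings of $G$, and the exponents of $x$ and $y$ record their classes.

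No terms cancel, because a matching is determined by its class and its type I edges. So the coefficients of $\Phi$ are the $H_c(\mu)$. The conditions on a state say that the rows lie on distinct legs and that row $M$ lies on the last one. There are $M!$ such labellings. Part (a) now follows from Lemma 1 and Theorem 3.

For (b), put $\mathbf r=R-Q$. Extend $\mathbf a_0,\dots,\mathbf a_{M-1}$ with period $M$, and define $D_n^j$ using this sequence. The divisor $\sum_{i<M}\mathbf a_i+\mathbf r-\mathbf p$ is a period $\partial\xi_x$. So (10), Lemma 10 and induction on $j$ give
$$Q^j_{n+1}=[\mathbf p,\mathbf a_j](D_n^j),\qquad W_n^j=[\mathbf p,\mathbf r](D_n^j-\mathbf r).$$

Spread $\xi_x$ evenly over parallel edges. By (2) it is orthogonal to all cycles of $\hat C$. Hence chains as in the statement exist: take $\lambda=\sum\lambda_j-\xi_x$.

By (3), the bracket $[\partial\pi,\partial\pi']$ equals $\delta+(\pi,\pi')$ plus the corresponding second difference of $\Theta$. Here $\mathbf p=\partial(-L)$, $\mathbf a_j=\partial\lambda_j$ and $\mathbf r=\partial(-L-\lambda)$. Substituting gives the formulas for $Q$ and $W$. The same substitution turns $U'=\min(K,W)$ into (11). ∎

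**Comparison with [II].** Part (a) contains their second conjecture. The formulas for $Q$ and $W$ are part (ii) of their first conjecture. Part (i) of that conjecture is (11) without the term $(\lambda,\lambda_j)$.

For smooth $C$, take $\lambda$ and the $\lambda_j$ to be the $M+1$ level lines of the $y$-degree on the regions of $C$. Their signed sum is $\xi_x$, and they are the paths used in the example of [II].

For the curves drawn in [II], the region of the constant term borders only regions of $y$-degree 1. Then $\lambda$ shares no edge with any $\lambda_j$, and part (i) holds verbatim.

For other shapes, $(\lambda,\lambda_j)<0$ for some $j$. The term cannot then be dropped, because $\sum U'<\sum W$ forces the first entry of (11) to be the minimum for some $n$. It can be absorbed by adding to $T_n^j$ a function of $j$ alone, which changes neither $Q$ nor $W$.

### 7.3 The box-ball system with $M$ kinds of balls

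A state assigns a letter in $\{0,\dots,M\}$ to each of $N$ boxes on a circle, where 0 means empty. Let $x_n^j=1$ if box $n$ holds $j$, and $x_n^j=0$ otherwise. One time step applies $\mathcal R$ to the empty boxes and the balls of kind $j$, for $j=1,\dots,M$ in turn. This is the usual carrier rule.

Take $\kappa=0$. The spectral invariant $H(a,k)$ is the least weight of a matching with $aN$ edges of type II and $k(M+1)$ edges of type III.

Let $Y^{(1)},\dots,Y^{(M)}$ be nonempty partitions, with parts in decreasing order. Put $Y^{(0)}=(1^N)$ and $Y^{(M+1)}=\emptyset$. Let $m_l^{(a)}$ be the number of parts of $Y^{(a)}$ equal to $l$, and define
$$e_a(X)=\sum_i\min(X,Y_i^{(a)}),\qquad p^{(a)}=e_{a-1}-2e_a+e_{a+1}\quad(1\le a\le M).$$
Assume that the *vacancy numbers* $p^{(a)}(l)$ are positive for all parts $l$ of $Y^{(a)}$. Let $\mathcal P(Y)$ be the set of states in which each letter $j$ occurs $|Y^{(j)}|-|Y^{(j+1)}|$ times and
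$$H(a,k)=\sum_{i>k}Y_i^{(a)}\qquad\text{for all }(a,k)\in\Delta\cap\mathbb Z^2.$$

**Theorem 12.** *The set $\mathcal P(Y)$ is in bijection with the classes of integer riggings of the curve $C$ of $H$. The time step is translation by $Q-A_0$. Moreover,*
$$|\mathcal P(Y)|=\det F\,\prod_{(a,l)}\frac1{m_l^{(a)}}\binom{p^{(a)}(l)+m_l^{(a)}-1}{m_l^{(a)}-1},$$
*where $1\le a\le M$, $l$ runs over the distinct parts of $Y^{(a)}$, and*
$$F_{al,bl'}=\delta_{ab}\delta_{ll'}\,p^{(a)}(l)+(2\delta_{ab}-\delta_{|a-b|,1})\min(l,l')\,m_{l'}^{(b)} .$$

This is the number of Bethe roots at $q=0$ found in [KN]. The conjectures of [KT] predict it as the size of their level sets.

*Proof.* *The curve.* The function $p^{(a)}$ vanishes at 0. It is concave on each interval that has no part of $Y^{(a)}$ in its interior, and it is nondecreasing after the largest part. So it is positive for $X>0$.

For $X\ge0$, the tropical polynomial $\min(H(a,k)+kX+aX')$ equals $\min_a(e_a(X)+aX')$. Its corner locus there consists of:

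- $M+1$ strands $X'=e_{a-1}(X)-e_a(X)$ of multiplicity 1, which meet only at the origin and on which length is measured by $X$;
- for each $(a,l)$, a rung at $X=l$ joining strands $a$ and $a+1$, with multiplicity $m_l^{(a)}$ and length $p^{(a)}(l)$;
- the column leg, attached to the first strand at $X=1$.

Let $N_a$ be the number of parts of $Y^{(a)}$. The sequence $N_a$ is strictly convex, because $p^{(a)}$ has positive slope at 0. The points with $k\le N_a$ lie on the lower hull, by the description above. The points with $k\ge N_a$ have $H=0$ and form one cell, dual to the origin, which contains the whole diagonal side of $\Delta$. So $H$ is convex, the origin is $Q$, and $p_Q=0$.

*The bijection.* A state in $\mathcal P(Y)$ gives an integer point of $\mathcal X(C,\nu)$, where $\nu$ sends row $j$ to strand $j+1$.

Conversely, take an integer point and change gauge by an integer potential at $Q$. The resulting weights are nonnegative integers and vanish on types II and III. Each column has sum 1, so they form a state in $\mathcal P(Y)$. This representative is unique by (P2), because $U_Q$ contains all diagonals and hence all vertices. By (E2), it is the representative (10), with $\delta=0$.

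*The dynamics.* Row 0 has the strictly largest sum, because $p^{(a)}(X)>0$ for large $X$. By Lemma 10, one time step changes the order of the rows in (10) from $A_0,A_1,\dots,A_M$ to $A_1,\dots,A_M,A_0$. Since $\sum_{j=0}^M\mathbf a_j$ is a period, this is the original order with every $D_n^j$ shifted by $-\mathbf a_0=Q-A_0$.

*The count.* The strands form a spanning tree. For each rung, take the cycle that goes out along strand $a$, crosses the rung, and returns along strand $a+1$. For the edge lengths $\ell/m$, the Gram matrix of these cycles has entries $F_{al,bl'}/m_{l'}^{(b)}$. Theorem 3(b) gives the formula. ∎
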